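# Superconvergent recovery of Raviart–Thomas and Lagrange finite elements on adaptive grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Raviart–Thomas and Lagrange elements of arbitrary order in any dimension, we prove that the standard adaptive algorithm with a small Dörfler parameter equidistributes its error indicators and converges at an improved rate in a negative norm. We then construct a recovery operator of linear cost by thresholding a hierarchy of local least squares fits. The recovered flux superconverges on the adaptive grids whenever some sequence of piecewise polynomials of the same degree on those grids does, and it yields an asymptotically exact error estimator. No mesh structure is assumed. For maximum marking on polygons, the gain is arbitrarily close to one full order along a computable subsequence. A checkerboard example shows that the restriction on the Dörfler parameter cannot be removed.

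**Mathematics Subject Classification:** 65N30, 65N50

## 1 Introduction and preliminaries

Recovery methods postprocess a finite element gradient or flux into a more accurate one, see, e.g., [ZZ, BX, ZN] for Lagrange elements and [Br, BL] for Raviart–Thomas elements. When the recovered field superconverges, its distance from the finite element solution is an asymptotically exact error estimator. The classical proofs require most pairs of neighboring triangles to be close to parallelograms. On quasi-uniform grids of this kind, Bank and Li [BL] proved superconvergence of a least squares recovery for $RT_0$ and $RT_1$. They also observed it in an adaptive computation with a corner singularity, which their theory does not cover.

Error estimators are mainly used on adaptive grids, and Wu and Zhang [WZ] asked whether recovery can superconverge there. Their positive answer assumes a mesh condition that is checked numerically, while [CL] treats grids graded a priori. Mesh structure can be traded for large patches [Wa, HSWW, CP] or smoothing steps [BX, LSZ], at the price of quasi-uniformity or saturation-type hypotheses. The theory of adaptive algorithms, on the other hand, gives optimal rates [St1, CKNS, HX], recently for every Dörfler parameter [DS] and for maximum marking [Li]. These rates do not imply superconvergence, because a fixed part of the error may sit on a few elements at a singularity. We know of no published superconvergence theorem for elements of arbitrary order on the grids that the standard algorithm actually produces.

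In this paper, we prove such a theorem. Let $p_\ell$ be the flux computed on the $\ell$th adaptive grid, which has $N_\ell$ elements, and suppose the residual estimator decays like $N_\ell^{-s}$. For a small Dörfler parameter, we show that the indicators satisfy
$$\Big(\sum_T\eta_T^q\Big)^{1/q}\lesssim N_\ell^{-s-\frac12+\frac1q}\quad\text{for some }q>2,$$
which is the bound that equal indicators would satisfy, see Theorem 3.1. From it we obtain a recovered flux with
$$\|p-Rp_\ell\|\lesssim N_\ell^{-s-\delta},\qquad\delta>0,$$
provided piecewise polynomials of higher degree approximate $p$ at some rate better than $s$. This proviso is also necessary, see Theorem 4.2. Explicit gains for maximum marking are given in Theorem 4.3 and Corollary 6.1. In contrast to rate optimality [DS], superconvergence does need a restriction on the Dörfler parameter, see Proposition 6.1.

The main idea is to measure the error by the $\ell^q$ norm of its multiwavelet coefficients. For $q$ near 2, the Galerkin projection is almost orthogonal in this norm on every bisection grid, so the contraction argument of [CKNS] survives. The perturbation from $q=2$ goes back to Meyers [Me], and the matrix estimates are of the type in [FJ]. Thresholding to remove an error with small coefficients is due to Donoho [Do], and it appears as a coarsening step in [CDD]. The recovery can be viewed as a nonlinear version of the coarse least squares fit in [Wa].

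Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope with connected boundary. Let $\mathcal T_0$ be a conforming simplicial mesh satisfying the matching condition of [St2]. We consider
$$-\operatorname{div}(A\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
where $f\in L^2(\Omega)$, and $A$ is symmetric, positive definite and constant on each element of $\mathcal T_0$.

Let $\mathbb F$ be the set of all simplices obtained from $\mathcal T_0$ by newest vertex bisection. For $K\in\mathbb F$, let $g(K)$ be its generation and $h_K=|K|^{1/d}$. A *mesh* $\mathcal T$ is a conforming partition of $\Omega$ by members of $\mathbb F$, and $\omega_T$ is the union of the elements touching $T$. The simplices are uniformly shape regular, those of a given generation form a mesh [St2], and the generations of touching elements of a mesh differ by at most a constant $c_0$.

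Fix $r\ge0$. We treat two methods together.

- **(RT)** Let $p=A\nabla u$ and $a=A^{-1}$. Let $p_{\mathcal T}$ be the flux of the Raviart–Thomas mixed method with shape functions $\mathcal S=\mathcal P_r^d+x\mathcal P_r$. Let $W$ be the space of skew-symmetric $H^1$ matrix fields and $D$ the row-wise divergence. If $r=0$, we assume that $f$ is piecewise constant on $\mathcal T_0$.
- **(L)** Let $p=\nabla u$ and $a=A$. Let $p_{\mathcal T}$ be the gradient of the Lagrange solution of degree $r+1$, and $\mathcal S=\nabla\mathcal P_{r+1}$. Let $W=H_0^1(\Omega)$ and $D=\nabla$.

We equip $L^2(\Omega)^d$ with the inner product $(\phi,\psi)=\int_\Omega a\phi\cdot\psi$ and its norm $\|\cdot\|$. Unweighted $L^2$ norms carry the subscript $0$. Let $Z=DW$. In case (RT), $Z$ consists of all divergence-free fields [CM]. In both cases, every $z\in Z$ equals $Dw$ with $\|w\|_{H^1}\lesssim\|z\|$.

Let $Z_{\mathcal T}$ consist of the fields in $Z$ that belong to $\mathcal S$ on each element. Let $P$ and $P_{\mathcal T}$ be the orthogonal projections onto $Z$ and $Z_{\mathcal T}$. The error $e_{\mathcal T}=p-p_{\mathcal T}$ is orthogonal to $Z_{\mathcal T}$. In case (L), $e_{\mathcal T}\in Z$. In case (RT), $p\perp Z$ and $-\operatorname{div}p_{\mathcal T}=f_{\mathcal T}$, the elementwise $L^2$ projection of $f$ onto $\mathcal P_r$.

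For a piecewise polynomial field $v$, the residual indicators are
$$\eta_T(v)^2=\begin{cases}h_T^2\|\operatorname{curl}(av)\|_{0,T}^2+h_T\|[av\wedge n]\|_{0,\partial T}^2+\operatorname{osc}_T^2&\text{(RT)},\\ h_T^2\|f+\operatorname{div}(av)\|_{0,T}^2+h_T\|[av\cdot n]\|_{0,\partial T\cap\Omega}^2&\text{(L)}.\end{cases}$$
Here $\operatorname{curl}v=(\partial_iv_j-\partial_jv_i)$, $v\wedge n=(v_in_j-v_jn_i)$, and the jump on $\partial\Omega$ is the trace. We set $\operatorname{osc}_T=h_T\|f-f_{\mathcal T}\|_{0,T}$ in case (RT) and $\operatorname{osc}_T=0$ in case (L). All proofs allow the terms to carry positive weights depending on the adjacent values of $A$.

Let $\rho_T(v)$ be $\eta_T(v)$ with $f=0$. If $v,v'$ are piecewise polynomial on $\mathcal T$ and $T\in\mathcal T$ is refined into elements $T'$, then
$$|\eta_T(v)-\eta_T(v')|\le\rho_T(v-v'),\qquad\sum_{T'\subset T}\eta_{T'}(v)^2\le2^{-1/d}\eta_T(v)^2.\tag{1.1}$$
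The second inequality also holds for $\rho$. We write $\eta_T=\eta_T(p_{\mathcal T})$ and $\eta_{\mathcal T}=(\eta_T)_{T\in\mathcal T}$, and $|\cdot|_q$ denotes the $\ell^q$ norm of a sequence.

Let $I$ be the componentwise Scott–Zhang operator [SZ] onto continuous piecewise affine functions on $\mathcal T$. It preserves $W$, and $Iw|_T$ depends only on $w|_{\omega_T}$. If $w$ is piecewise affine on $\omega_T$, then $Iw=w$ on $T$. Moreover,
$$h_T^{-1}\|w-Iw\|_{0,T}+h_T^{-1/2}\|w-Iw\|_{0,\partial T}+|w-Iw|_{H^1(T)}\lesssim\inf_c\|\nabla w-c\|_{0,\omega_T},\tag{1.2}$$
where $c$ is constant. Since $DIw\in Z_{\mathcal T}$, elementwise integration by parts in $(e_{\mathcal T},D(w-Iw))$ gives
$$|(e_{\mathcal T},Dw)|\lesssim\sum_{T:\ w\not\equiv Iw\text{ on }T}\eta_T\inf_c\|\nabla w-c\|_{0,\omega_T},\qquad w\in W.\tag{1.3}$$

The adaptive algorithm computes $p_\ell$ and $\eta_\ell$ on $\mathcal T_\ell$ and marks a set $\mathcal M_\ell$ by one of the following rules.

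- **(D)** Given $\theta\in(0,1)$, mark in decreasing order of the indicators until $\sum_{T\in\mathcal M_\ell}\eta_T^2\ge\theta|\eta_\ell|_2^2$.
- **(M)** Given $\mu\in(0,1]$, mark all $T$ with $\eta_T\ge\mu|\eta_\ell|_\infty$.

Each marked element is bisected at least once and at most $b$ times, and $\mathcal T_{\ell+1}$ is the conforming closure. We assume $\eta_\ell\ne0$, since otherwise $p_\ell=p$. Let $N_\ell=\#\mathcal T_\ell$ and $M_\ell=N_0+\sum_{j<\ell}\#\mathcal M_j$. The closure estimate [St2] reads
$$M_\ell\le N_\ell\le C_{\rm cl}M_\ell.\tag{1.4}$$
The *window* starting at $\ell$ is the set of steps $j\ge\ell$ with $M_j<2M_\ell$. At least $M_\ell$ elements are marked in it. Its meshes, and the first mesh after it, have $N_j\approx N_\ell$.

Finally, fix a recovery degree $m\ge r+1$, and let $\mathcal P_m(\mathcal T)$ be the space of discontinuous piecewise polynomial fields of degree $m$. Hidden constants depend only on $\mathcal T_0,A,r,m,b$. In estimates of convergence rates they may also depend on the data, the exponents and the marking parameter, but not on $\ell$.

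## 2 Multilevel error estimates

For each $K\in\mathcal T_0$, choose an orthonormal basis of $\mathcal P_m(K)^d$. For each $K\in\mathbb F$, choose an orthonormal basis of the fields on $K$ that have degree $m$ on both children and are orthogonal to $\mathcal P_m(K)^d$. Together these form an orthonormal multiwavelet basis $\{\chi_\nu\}$ of $L^2(\Omega)^d$ in the sense of [Al]. Each $\mathcal P_m(\mathcal T)$ is spanned by a subset of it. Define
$$\|\phi\|_q=\Big(\sum_\nu|(\phi,\chi_\nu)|^q\Big)^{1/q},\qquad\sigma=\frac12-\frac1q.$$
Thus $\|\cdot\|_2=\|\cdot\|$, and for $q>2$ this is a norm of negative order. The relation between $\sigma$ and $q$ is fixed throughout.

**Definition 2.1.** Fix a large integer $L$, and let $B_K=\{x:\operatorname{dist}(x,K)\le Lh_K\}$. An *atom* at $K\in\mathbb F$ is a field $\psi$ with $\|\psi\|\le1$ that vanishes outside $B_K$, has degree at most $m$ on each simplex of generation $g(K)+L$, and has mean zero if $B_K\subset\Omega$. An *atomic family* contains at most $L$ atoms at each $K$.

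Atomic families remain atomic when $L$ is increased, and $\{\chi_\nu\}$ is atomic. A field in $Z$ with compact support in $\Omega$ automatically has mean zero.

**Lemma 2.1.** *Let $\{\psi_\lambda\}$ be an atomic family, $Sc=\sum_\lambda c_\lambda\psi_\lambda$ and $S^*\phi=((\phi,\psi_\lambda))_\lambda$. Uniformly for $0\le\sigma\le1/(2d)$,*
$$\|Sc\|_q\lesssim|c|_q,\qquad|S^*\phi|_q\lesssim\|\phi\|_q.$$

*Proof.* It suffices to bound the Gram matrix of two atomic families on $\ell^q$. Let $\psi$ and $\psi'$ be atoms at $K$ and $K'$, of generations $j$ and $j+i$ with $i\ge0$. Inverse estimates give $|(\psi,\psi')|\lesssim2^{-i/2}$. If $B_{K'}$ lies in the interior of a simplex of generation $j+L$, then $\psi'$ has mean zero and $a\psi$ is a polynomial there. In that case $|(\psi,\psi')|\lesssim2^{-i/2-i/d}$.

For fixed $K$ and $i$, there are $O(2^i)$ simplices $K'$ with $B_{K'}\cap B_K\ne\emptyset$. Only $O(2^{i(1-1/d)})$ of them are so close to a face that the second bound does not apply. For fixed $K'$ and $i$, there are $O(1)$ simplices $K$.

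The part of the matrix with generation difference $i$ therefore has absolute sums $O(2^{i/2-i/d})$ in one direction and $O(2^{-i/2})$ in the other. By Schur's test, its norm and that of its transpose are at most $C2^{i[(1/2+\sigma)(1-1/d)-1/2]}\le C2^{-i/(2d^2)}$. Summing over $i$ completes the proof. ∎

**Lemma 2.2.** *Let $0\le\sigma\le1/(2d)$. If $v\in\mathcal P_m(\mathcal T)$, and $\xi\in L^2(\Omega)^d$ has mean zero on each $T\in\mathcal T$, then*
$$|(\rho_T(v))_T|_q\lesssim\|v\|_q,\qquad\|\xi\|_q\lesssim|(\|\xi\|_T)_T|_q.$$

*Proof.* Let $c_T$ be the mean of $av$ on $\omega_T$, or $c_T=0$ if $T$ touches $\partial\Omega$. Inverse estimates give $\rho_T(v)\lesssim\|av-c_T\|_{0,\omega_T}$. Normalizing $1_{\omega_T}(av-c_T)$ gives an atom $\psi_T$ with $(v,\psi_T)\approx\|av-c_T\|_{0,\omega_T}$. Lemma 2.1 proves the first bound.

For the second, expand $\xi$ in the Haar basis, that is, the above basis with degree $0$, which is also atomic. Only Haar functions supported in single elements $T$ occur. Their coefficients have $\ell^q$ norm at most $\|\xi\|_T$ on each $T$, since $q\ge2$. Apply Lemma 2.1 again. ∎

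The next lemma carries the analysis. It is proved in Section 5.

**Lemma 2.3.** *There is $0<\sigma_0\le\min\{1/6,1/(2d)\}$ such that, uniformly for all meshes and $0\le\sigma\le\sigma_0$,*
$$\|P\phi\|_q+\|P_{\mathcal T}\phi\|_q\lesssim\|\phi\|_q,\qquad\|Pe_{\mathcal T}\|_q\lesssim|\eta_{\mathcal T}|_q.$$

**Theorem 2.1.** *For every mesh and $0\le\sigma\le\sigma_0$,*
$$\|p-p_{\mathcal T}\|_q\lesssim|\eta_{\mathcal T}|_q.\tag{2.1}$$
*If $A=\mathrm{id}$, this holds for every $0\le\sigma<1/(2d-2)$, with a constant depending on $\sigma$.*

*Proof.* Write $e=e_{\mathcal T}$. In case (RT), choose $\xi|_T\in H_0^1(T)^d$ with $\operatorname{div}\xi=f_{\mathcal T}-f$ and $\|\xi\|_{0,T}+h_T|\xi|_{H^1(T)}\lesssim\operatorname{osc}_T$. Then $\int_T\xi=-\int_Tx\operatorname{div}\xi=0$ if $r\ge1$, and $\xi=0$ if $r=0$. In case (L), put $\xi=0$. In both cases $e-\xi\in Z$, so
$$e=Pe+(\mathrm{id}-P)\xi.\tag{2.2}$$
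Lemmas 2.2 and 2.3 give (2.1).

Now let $A=\mathrm{id}$ and $0<\sigma<1/(2d-2)$. We use Besov regularity of the dual problem in the scale of [DD]. Put $1/\tau=1/2+\sigma$ and $\alpha=d\sigma$, so that $0<\alpha<1/\tau<1$. Let $\phi$ be a finite combination of the $\chi_\nu$, and let $\phi_j$ be its part of generation $j$.

The $L^\tau$ norm of $\phi_j$ is comparable to $2^{-j\sigma}$ times the $\ell^\tau$ norm of its coefficients. Also $\|\phi_j\|_{W^{\alpha',\tau}}\lesssim2^{j\alpha'/d}\|\phi_j\|_{L^\tau}$ for $\alpha<\alpha'<1/\tau$. Real interpolation gives $\|\phi\|_{W^{\alpha,\tau}}\lesssim\|\phi\|_\tau$.

By [JK, Theorems 1.1 and 1.3] and real interpolation, the inverse Dirichlet Laplacian maps $W^{\alpha-1,\tau}$ boundedly to $W^{\alpha+1,\tau}$. Their hypotheses hold because $1+\alpha<1+1/\tau$, and $1+\alpha$ exceeds $3/\tau-1$ for $d\ge3$ and $2/\tau-1/2$ for $d=2$. Hence $P$ is bounded on $W^{\alpha,\tau}$. Moreover $P\phi=Dw$ with $\|w\|_{W^{\alpha+1,\tau}}\lesssim\|\phi\|_\tau$. In case (RT), this uses the potentials of [CM], which gain one derivative in all Besov spaces.

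The embedding $W^{\alpha,\tau}\subset L^2$ is scale invariant, so $\inf_c\|\psi-c\|_{0,\omega_T}\lesssim|\psi|_{W^{\alpha,\tau}(\omega_T)}$. The $\tau$th powers of these seminorms sum to at most $C|\psi|^\tau_{W^{\alpha,\tau}(\Omega)}$. By (2.2), (1.3), the zero means of $\xi$ and Hölder's inequality,
$$|(e,\phi)|\le|(e,Dw)|+|(\xi,\phi-P\phi)|\lesssim|\eta_{\mathcal T}|_q\|\phi\|_\tau.$$
Duality of $\ell^q$ and $\ell^\tau$ finishes the proof. ∎

## 3 Equidistribution estimates

We first prove linear convergence in $\ell^q$ for arbitrary nested meshes.

**Lemma 3.1.** *If $\mathcal T'$ refines $\mathcal T$ and $0\le\sigma\le\sigma_0$, then*
$$|\eta_{\mathcal T'}|_q\le C_{\rm mon}|\eta_{\mathcal T}|_q.\tag{3.1}$$
*For each $\vartheta\in(0,1)$ there are $\sigma_\vartheta\in(0,\sigma_0]$, $C_\vartheta$ and $\kappa_\vartheta<1$ with the following property. Let $0\le\sigma\le\sigma_\vartheta$, and let $\mathcal T^0,\dots,\mathcal T^k$ be nested meshes with*
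$$\sum_{T\in\mathcal T^i\setminus\mathcal T^{i+1}}\eta_T^q\ge\vartheta|\eta_{\mathcal T^i}|_q^q,\qquad0\le i<k.\tag{3.2}$$
*Then $|\eta_{\mathcal T^k}|_q\le C_\vartheta\kappa_\vartheta^k|\eta_{\mathcal T^0}|_q$.*

*Proof.* Note that $2\le q\le3$. Let $v=p_{\mathcal T'}-p_{\mathcal T}$ and
$$X=\|e_{\mathcal T}\|_q^q,\quad H=|\eta_{\mathcal T}|_q^q,\quad O=\sum_{T\in\mathcal T}\operatorname{osc}_T^q,\quad V=\|v\|_q^q.$$
Primes denote the same quantities on $\mathcal T'$. We have $O\le H$, and $X\lesssim H$ by Theorem 2.1.

In case (RT), lift $\operatorname{div}v=f_{\mathcal T}-f_{\mathcal T'}$ to $H_0^1(T)^d$ on each $T\in\mathcal T$ as before, and apply the canonical interpolant of $\mathcal T'$. This gives a field $\xi$ with mean zero on each $T$, with $v-\xi\in Z_{\mathcal T'}$, and with
$$\|\xi\|_T^2\lesssim h_T^2\|f_{\mathcal T}-f_{\mathcal T'}\|_{0,T}^2\le\operatorname{osc}_T^2-\sum_{T'\subset T}\operatorname{osc}_{T'}^2.$$
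By Lemma 2.2, $\|\xi\|_q^q\lesssim O-O'$. In case (L), take $\xi=0$.

The splitting $e_{\mathcal T}-\xi=e_{\mathcal T'}+(v-\xi)$ is the one given by $P_{\mathcal T'}$. Consider the map $\phi\mapsto(\phi-P_{\mathcal T'}\phi,P_{\mathcal T'}\phi)$ on coefficient sequences. It has norm one for $\sigma=0$, and bounded norm for $\sigma=\sigma_0$ by Lemma 2.3. The Riesz–Thorin theorem gives
$$X'+\|v-\xi\|_q^q\le(1+C\sigma)\|e_{\mathcal T}-\xi\|_q^q.$$
Young's inequality then yields, for $0<\varepsilon\le1$,
$$X'+\tfrac14V\le(1+C\sigma)(1+\varepsilon)X+C_\varepsilon(O-O').\tag{3.3}$$
By (1.1) and Lemma 2.2, for $0<\delta\le1$,
$$H'\le(1+\delta)\Big(H-(1-2^{-1/d})\sum_{T\in\mathcal T\setminus\mathcal T'}\eta_T^q\Big)+C_\delta V.\tag{3.4}$$
Taking $\varepsilon=\delta=1$ proves (3.1).

Under (3.2), choose $\delta$ so that (3.4) becomes $H'\le(1-2c)H+C_\delta V$ with $c>0$. Put $b_1=1/(4C_\delta)$. Choose $\varepsilon$ and $\sigma_\vartheta$ so small that $((1+C\sigma)(1+\varepsilon)-1)X\le cb_1H$. Then $\Phi=X+b_1H+C_\varepsilon O$ satisfies $\Phi'\le\Phi-cb_1H$. Since $\Phi$ and $H$ are comparable, with constants depending on $\vartheta$, the lemma follows. ∎

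**Theorem 3.1.** *For each $s>0$ there is $\theta_0>0$, independent of $f$, with the following property. Use (D) with $\theta\le\theta_0$, and suppose $|\eta_\ell|_2\lesssim N_\ell^{-s}$. Then for some $\sigma\in(0,\sigma_0]$ and all $\ell$,*
$$|\eta_\ell|_q+\|p-p_\ell\|_q\lesssim N_\ell^{-s-\sigma}.$$

*Proof.* Take $\sigma=\min\{\sigma_\theta,\sigma_{1/2}\}$. Since the largest indicators are marked, $\#\mathcal M_\ell\le\lceil\theta N_\ell\rceil$. Let $\bar\eta$ be the smallest marked indicator. Then $\eta_T^q\ge\bar\eta^{q-2}\eta_T^2$ on $\mathcal M_\ell$, and the reverse inequality holds elsewhere. Hence every step satisfies (3.2) with $\vartheta=\theta$. Since $\bar\eta^2\le|\eta_\ell|_2^2/\#\mathcal M_\ell$, we also have
$$\Big(\sum_{T\notin\mathcal M_\ell}\eta_T^q\Big)^{1/q}\le(\#\mathcal M_\ell)^{-\sigma}|\eta_\ell|_2.\tag{3.5}$$

Consider a window starting at $\ell$ with $M=M_\ell\ge1/\theta$, and let $\ell'$ be the first step after it. By (1.4), each of its steps marks at most $4C_{\rm cl}\theta M$ elements. Thus $M_{\ell'}\le4M$ if $\theta_0\le1/(2C_{\rm cl})$. We claim that
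$$|\eta_{\ell'}|_q\le\max\{4^{-s-1}|\eta_\ell|_q,\ CM^{-s-\sigma}\}.\tag{3.6}$$

Choose $k$ with $C_\theta\kappa_\theta^k\le4^{-s-1}$. If the window has at least $k$ steps, Lemma 3.1 gives (3.6). Otherwise, call a step *large* if it marks at least $M/(2k)$ elements. The remaining steps mark fewer than $M/2$ elements in total, so there are at least $1/(8C_{\rm cl}\theta)$ large steps.

Suppose that at some large step $j$ the marked elements carry less than half of $|\eta_j|_q^q$. Then (3.5) gives $|\eta_j|_q\le2(M/(2k))^{-\sigma}|\eta_j|_2\lesssim M^{-s-\sigma}$, and (3.6) follows from (3.1).

If there is no such step, the meshes of the large steps, followed by $\mathcal T_{\ell'}$, satisfy (3.2) with $\vartheta=1/2$. Therefore
$$|\eta_{\ell'}|_q\le C_{\rm mon}C_{1/2}\,\kappa_{1/2}^{1/(8C_{\rm cl}\theta)}|\eta_\ell|_q.$$
These constants do not depend on $\theta$, so the factor is at most $4^{-s-1}$ for small $\theta_0$. This proves (3.6).

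Induction over consecutive windows shows that $M_\ell^{s+\sigma}|\eta_\ell|_q$ is bounded at their starting points. Now use (3.1), (1.4) and Theorem 2.1. ∎

For maximum marking we obtain nearly perfect equidistribution once in each window. Let $j(\ell)$ be a step in the window starting at $\ell$ at which $|\eta_j|_\infty$ is smallest.

**Theorem 3.2.** *Use (M) with any $\mu\in(0,1]$. In case (RT), assume $f$ is piecewise in $\mathcal P_r$ on $\mathcal T_0$. Then*
$$|\eta_{j(\ell)}|_\infty\lesssim N_\ell^{-1/2}\log(2N_\ell)\,|\eta_\ell|_2.$$

*Proof.* We use the dyadic argument of Rademacher and Menshov. If $v\in\mathcal P_m(\mathcal T_i)$, telescoping the reduction in (1.1) gives
$$\sum_{j\ge i}\sum_{T\in\mathcal M_j}\rho_T(v)^2\lesssim\sum_{T\in\mathcal T_i}\rho_T(v)^2\lesssim\|v\|^2.\tag{3.7}$$
In the same way, $\sum_{j\ge\ell}\sum_{T\in\mathcal M_j}\eta_T(p_\ell)^2\lesssim|\eta_\ell|_2^2$.

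The window has at most $M_\ell$ steps. For $j$ in it, the binary expansion of $j-\ell$ writes $p_j-p_\ell$ as a sum of increments over dyadic intervals of steps. There is at most one interval of each length $2^k\le M_\ell$, and each ends no later than $j$.

There is no oscillation, so the increments over distinct intervals of one length are orthogonal. Their squared norms sum to at most $\|p-p_\ell\|^2\lesssim|\eta_\ell|_2^2$. Apply (3.7) to each increment, and use (1.1) and the triangle inequality over $k$. Summing over the window, we get
$$\sum_j\sum_{T\in\mathcal M_j}\eta_T(p_j)^2\lesssim\log^2(2M_\ell)\,|\eta_\ell|_2^2.$$
The left side is at least $M_\ell\mu^2|\eta_{j(\ell)}|_\infty^2$. ∎

## 4 Superconvergent recovery

Given $n\ge1$, we define $R^np_{\mathcal T}\in\mathcal P_m(\mathcal T)$ in three steps.

*Step 1.* Moving from the elements of $\mathcal T$ to their ancestors $K$, compute the least squares fit of $p_{\mathcal T}$ by $\mathcal P_m(K)^d$. The fit on $K$ is determined by the fits on its children.

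*Step 2.* Expand the fits on $\mathcal T_0$, and the differences between the fits on children and parents, in the basis $\{\chi_\nu\}$. This gives all nonzero coefficients $(p_{\mathcal T},\chi_\nu)$.

*Step 3.* Keep the $n$ coefficients of largest modulus, and let $R^np_{\mathcal T}$ be the resulting sum.

The cost is $O(\#\mathcal T)$. The operator uses neither $f$ nor the stiffness matrix, and every local fit is uniquely solvable.

Let $E_n(p)$ be the error of best approximation of $p$ by $n$ of the $\chi_\nu$. For any mesh $\mathcal T^*$ with $\dim\mathcal P_m(\mathcal T^*)\le n$, we have $E_n(p)\le\operatorname{dist}(p,\mathcal P_m(\mathcal T^*))$. This mesh need not be related to the one used in the computation.

**Theorem 4.1.** *For every mesh, every $n$, and $\sigma$ as in Theorem 2.1,*
$$\|p-R^np_{\mathcal T}\|\le2E_n(p)+Cn^\sigma|\eta_{\mathcal T}|_q.$$

*Proof.* Let $F$ and $G$ index the $n$ largest coefficients of $p$ and $p_{\mathcal T}$, respectively. Subscripts denote the restriction of an expansion to an index set, and $e=e_{\mathcal T}$. Since $p-R^np_{\mathcal T}=p_{G^c}+e_G$,
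$$\|p-R^np_{\mathcal T}\|\le E_n(p)+\|p_{F\setminus G}\|+\|e_G\|.$$
The sets $F\setminus G$ and $G\setminus F$ have equal size, so $\|(p_{\mathcal T})_{F\setminus G}\|\le\|(p_{\mathcal T})_{G\setminus F}\|$. Hence
$$\|p_{F\setminus G}\|\le E_n(p)+\|e_{F\setminus G}\|+\|e_{G\setminus F}\|.$$
Hölder's inequality bounds each of the three terms in $e$ by $n^\sigma\|e\|_q$. Apply Theorem 2.1. ∎

We can now state the main result.

**Theorem 4.2.** *Use (D) with $\theta\le\theta_0$, suppose $|\eta_\ell|_2\lesssim N_\ell^{-s}$, and let $\sigma$ be as in Theorem 3.1.*

1. *Suppose $E_n(p)\lesssim n^{-t}$ for some $t>s$. Let $n=\lceil N_\ell^\beta\rceil$ with $s/t<\beta<1$. Then*
$$\|p-R^np_\ell\|\lesssim N_\ell^{-s-\delta},\qquad\delta=\min\{\beta t-s,\ (1-\beta)\sigma\}>0.$$
2. *If in addition $\|p-p_\ell\|\gtrsim N_\ell^{-s}$, then*
$$\frac{\|R^np_\ell-p_\ell\|}{\|p-p_\ell\|}=1+O(N_\ell^{-\delta}).$$
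3. *Conversely, if any fields $v_\ell\in\mathcal P_m(\mathcal T_\ell)$ satisfy $\|p-v_\ell\|\lesssim N_\ell^{-t}$ with $t>s$, then $E_n(p)\lesssim n^{-t}$.*

*Proof.* Theorems 3.1 and 4.1 give $\|p-R^np_\ell\|\lesssim n^{-t}+(n/N_\ell)^\sigma N_\ell^{-s}$, which proves 1. The triangle inequality gives 2. Statement 3 holds because $\dim\mathcal P_m(\mathcal T_\ell)\approx N_\ell\approx N_{\ell+1}$. ∎

The choice $n\approx N_\ell/\log N_\ell$ requires no knowledge of $s$, $t$ or $\sigma$. It still gives the error $o(N_\ell^{-s})$, and hence asymptotic exactness in statement 2.

**Theorem 4.3.** *In the setting of Theorem 3.2, suppose $|\eta_\ell|_2\lesssim N_\ell^{-s}$ and $E_n(p)\lesssim n^{-t}$ with $t>s$. Let $0<\sigma\le\sigma_0$, or $0<\sigma<1/(2d-2)$ if $A=\mathrm{id}$. For $j=j(\ell)$ and $n=\lceil N_j^{(s+\sigma)/(t+\sigma)}\rceil$,*
$$\|p-R^np_j\|\lesssim N_j^{-t(s+\sigma)/(t+\sigma)}\log(2N_j).$$

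*Proof.* By Theorem 3.2, $|\eta_j|_q\le|\eta_j|_2^{1-2\sigma}|\eta_j|_\infty^{2\sigma}\lesssim N_j^{-s-\sigma}\log(2N_j)$. Apply Theorem 4.1. ∎

## 5 Proof of Lemma 2.3

We call an atomic family in a closed subspace $Y$ a *frame* if every $y\in Y$ equals $Sc$ with $|c|_2\lesssim\|y\|$.

**Lemma 5.1.** *For a frame of $Y$, the orthogonal projection $P_Y$ satisfies $\|P_Y\phi\|_q\lesssim|S^*\phi|_q\lesssim\|\phi\|_q$ for $0\le\sigma\le\sigma_0$. Here $\sigma_0>0$ and the constants depend on the frame only through $L$ and the frame constant.*

*Proof.* The frame property gives $\|y\|\lesssim|S^*y|_2$ on $Y$, and $S$ is bounded by Lemma 2.1. For a small fixed $c_1>0$, the operator $B=\mathrm{id}-c_1SS^*$ therefore has norm $\kappa<1$ on $Y$, and
$$P_Y=c_1\sum_{k\ge0}B^kSS^*.$$
The norm of $B^kS$ is $O(\kappa^k)$ for $\sigma=0$. By Lemma 2.1, it is at most $C^{k+1}$ for $\sigma=1/(2d)$. The Riesz–Thorin theorem bounds it by a multiple of $(\kappa^{1-2d\sigma}C^{2d\sigma})^k$ in between. This is summable for small $\sigma$. ∎

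To construct frames, take the hat function at each vertex $x$ of the uniform mesh of each generation $j$. In case (L), use interior vertices only. In case (RT), multiply by each standard skew-symmetric basis matrix. Denote these functions by $\varphi_\lambda$, scaled so that $\|D\varphi_\lambda\|\le1$ and $\|\varphi_\lambda\|_{H^1}\approx1$.

The multilevel norm equivalence [Os, BY] states that
$$\|w\|_{H^1}\approx\inf\Big\{|c|_2:\ w=\sum_\lambda c_\lambda\varphi_\lambda\Big\},\qquad w\in W,\tag{5.1}$$
with convergence of the series for every $c\in\ell^2$. Thus $\{D\varphi_\lambda\}$ is a frame of $Z$.

Fix a mesh $\mathcal T$. Put $\lambda$ in $\Lambda_0$ if all elements of $\mathcal T$ containing its vertex $x$ have generation at least $j$. In that case $\varphi_\lambda$ is piecewise affine on $\mathcal T$. Otherwise, choose $T\ni x$ with $g(T)<j$ and put $\lambda$ in $\Lambda_T$. Let $\mathcal N(T)$ be the set of $T'\in\mathcal T$ with $|g(T')-g(T)|\le2c_0$ and $\operatorname{dist}(T',T)\le Ch_T$. These sets have bounded size and bounded overlap.

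**Lemma 5.2.** *Let $w=\sum_{\lambda\in\Lambda_T}c_\lambda\varphi_\lambda$. Then $w=Iw$ on all elements outside $\mathcal N(T)$, and $DIw$ is a multiple of an atom at $T$.*

*Proof.* Write $g=g(T)$. The support of each $\varphi_\lambda$ consists of simplices $K$ of generation $j>g$ that contain a point $x\in T$. An element of $\mathcal T$ overlapping $K$ either lies in $K$, or contains $K$ and hence touches $T$. So $w$ and $Iw$ can be nonzero only on elements of generation at least $g-2c_0$ within distance $Ch_T$ of $T$.

If $j\ge g+c_0$, then $K$ lies in an element containing $x$, so $K\subset\omega_T$. Outside $\omega_T$, the function $w$ is therefore piecewise affine on the simplices of generation $g+c_0$. If $g(T')>g+2c_0$, all elements touching $T'$ have generation greater than $g+c_0$ and lie outside $\omega_T$. Hence $Iw=w$ on $T'$, which proves the first statement.

A simplex of generation $g+2c_0$ either lies in an element of $\mathcal T$ or is a union of such elements $T'$. In both cases $Iw$ is affine on it. This proves the second statement. ∎

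*Proof of Lemma 2.3.* Lemma 5.1 with the frame $\{D\varphi_\lambda\}$ gives the bound for $P$. It also gives $\|Pe_{\mathcal T}\|_q\lesssim|c|_q$, where $c_\lambda=(e_{\mathcal T},D\varphi_\lambda)$. These coefficients vanish on $\Lambda_0$. With $w_T=\sum_{\Lambda_T}c_\lambda\varphi_\lambda$, Lemma 5.2, (1.3) and (5.1) give
$$\sum_{\Lambda_T}c_\lambda^2=(e_{\mathcal T},Dw_T)\lesssim\Big(\sum_{T'\in\mathcal N(T)}\eta_{T'}\Big)\Big(\sum_{\Lambda_T}c_\lambda^2\Big)^{1/2}.$$
Since $q\ge2$, it follows that $|c|_q\lesssim|\eta_{\mathcal T}|_q$.

It remains to find a frame of $Z_{\mathcal T}$. For each $K\in\mathbb F$, take an orthonormal basis of the space of fields in $Z_{\mathcal T}$ that are multiples of atoms at $K$. These spaces have bounded dimension, so we obtain an atomic family after increasing $L$.

Let $z=Dw\in Z_{\mathcal T}$, where $w=\sum c_\lambda\varphi_\lambda$ and $|c|_2\approx\|w\|_{H^1}\lesssim\|z\|$. Put $\tilde w=w-Iw$ and $w_T=\sum_{\Lambda_T}c_\lambda\varphi_\lambda$. Then $D\tilde w\in Z_{\mathcal T}$ and
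$$z=\sum_{\lambda\in\Lambda_0}c_\lambda D\varphi_\lambda+\sum_TDIw_T+D\tilde w.\tag{5.2}$$
The terms in the two sums are multiples of atoms in $Z_{\mathcal T}$. By (5.1) and the stability of $I$, their squared norms sum to $O(\|z\|^2)$.

To split $D\tilde w$, let $\zeta_x$ be the hat functions of $\mathcal T$, boundary vertices included. In case (L), let $z_x$ be the gradient of the Lagrange interpolant of degree $r+1$ of $\zeta_x\tilde w$. In case (RT), let $z_x$ be the canonical interpolant of
$$D(\zeta_x\tilde w)=\zeta_xD\tilde w+\tilde w\nabla\zeta_x.$$
This field is divergence free and piecewise $H^1$, so its interpolant is well defined and divergence free.

In both cases $z_x\in Z_{\mathcal T}$ is supported in the star of $x$, and $\sum_xz_x=D\tilde w$. Scaling, inverse estimates and (1.2) give $\sum_x\|z_x\|^2\lesssim\|w\|_{H^1}^2$. Each $z_x$ is a multiple of an atom at an element containing $x$. Boundedly many terms of the decomposition belong to each $K$, so our family is a frame, uniformly in $\mathcal T$. Lemma 5.1 gives the bound for $P_{\mathcal T}$. ∎

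## 6 Examples

**Problem 1.** We first verify all hypotheses for corner singularities. Let $\Omega$ be a polygon, $A=\mathrm{id}$ and $f\in C^\infty(\overline\Omega)$, with $f$ constant for $RT_0$. We exclude the trivial case $p\in\mathcal S$ and write $\bar h_\ell=N_\ell^{-1/2}$.

**Corollary 6.1.** *For any $r\ge0$ and $m\ge r+1$, the following hold with $n$ chosen as in Section 4.*

1. *For (D) with sufficiently small $\theta$, we have $\|p-p_\ell\|\approx\bar h_\ell^{r+1}$ and $\|p-R^np_\ell\|\lesssim\bar h_\ell^{r+1+\delta}$ for some $\delta>0$.*
2. *For (M) with any $\mu$, and $f\in\mathcal P_r$ in case (RT), we have for every $\varepsilon>0$ and $j=j(\ell)$*
$$\|p-R^np_j\|\lesssim\bar h_j^{\,r+2-\frac{r+2}{m+2}-\varepsilon}.$$

*At these steps, $\|R^np_\ell-p_\ell\|$ is an asymptotically exact error estimator.*

*Proof.* Let $\varrho$ be the distance to the corners. Then $|\nabla^kp|\le C_k\varrho^{\gamma-1-k}$ with $\gamma=1/2$ [Gr]. Given $k\ge1$, choose $1-\gamma/k<\kappa<1$, and bisect as long as $h_K>\epsilon(\min_K\varrho+h_K)^\kappa$. This gives $O(\epsilon^{-2})$ elements, on which Taylor polynomials of degree $k-1$ (and zero at the corners) approximate $p$ with total error $O(\epsilon^k)$, cf. [GM].

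Taking $k=m+1$ gives $E_n(p)\lesssim n^{-(m+1)/2}$. Take next $k=r+1$ and $s=(r+1)/2$. The efficiency of the estimator and the equivalence of local and global best approximation [Ve, EGSV] give meshes with $|\eta_{\mathcal T}|_2\lesssim(\#\mathcal T)^{-s}$. By the optimality theory [CKNS, CFPP, HX], (D) with small $\theta$ attains this rate. By the comparison lemma of that theory, every mesh has $O(|\eta_{\mathcal T}|_2^{-1/s})$ elements that carry a fixed fraction of $|\eta_{\mathcal T}|_2^2$.

The last fact gives $|\eta_{\mathcal T}|_2^{1+1/(2s)}\lesssim|\eta_{\mathcal T}|_\infty$. For (M), put $y_\ell=|\eta_\ell|_2N_\ell^s/\log^{2s}(2N_\ell)$. Theorem 3.2 and (3.1) imply $y_{\ell'}\lesssim y_\ell^{2s/(2s+1)}$ for consecutive windows. So $y_\ell$ is bounded, and (M) attains every rate below $s$. This is a weak form of the rate optimality in [Li].

For the lower bound, we show that at some point the homogeneous Taylor term of $p$ of degree $r+1$ is not in $\mathcal S$. In case (L), this is clear from $p\notin\mathcal S$. In case (RT), suppose otherwise. Differentiating shows that each Taylor term $G$ of degree $r+2$ has all $\partial_iG$ parallel to $x$. Euler's identity gives $G=xw$. Then $\partial_iG-x\partial_iw$, which is $w$ times the $i$th unit vector, is parallel to $x$. Thus $G=0$ everywhere and $p\in\mathcal S$, a contradiction.

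By Taylor expansion and scaling, there is $K_0\in\mathbb F$ such that $\operatorname{dist}_{L^2(K)}(p,\mathcal S)^2\gtrsim|K|^{1+2s}$ for $K_0$ and all its descendants $K$. Hölder's inequality gives $\|p-p_{\mathcal T}\|\gtrsim(\#\mathcal T)^{-s}$ on every mesh. Now apply Theorem 4.2, and Theorem 4.3 with $\sigma$ close to $1/2$. ∎

**Problem 2.** We finally show that $\theta_0$ must depend on the coefficient. Let $\Omega=(-1,1)^2$, let $\mathcal T_0$ resolve the quadrants, and let $0<\gamma<1$. Set $A=\cot^2(\pi\gamma/4)$ in the first and third quadrants, and $A=1$ elsewhere. Let $u$ be Kellogg's solution [Ke], homogeneous of degree $\gamma$, multiplied by a smooth radial cutoff.

Then $f$ is piecewise smooth, and $E_n(p)\lesssim n^{-(m+1)/2}$ as in Problem 1. We use linear Lagrange elements and the usual weighted indicators [BV, Pe]. Their volume term is divided by $A$, and each jump term by the larger adjacent value of $A$.

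**Proposition 6.1.** *For every $\theta\in(0,1)$ there is $\gamma$ such that, for every $m$, rule (D) gives*
$$\limsup_{\ell\to\infty}\frac{\operatorname{dist}(p,\mathcal P_m(\mathcal T_\ell))}{\|p-p_\ell\|}>0.$$
*Thus no recovery into $\mathcal P_m(\mathcal T_\ell)$ superconverges.*

*Proof.* Let $h_\ell$ be the largest diameter of an element at the origin, and $e_\ell=p-p_\ell$. One step raises generations by at most $2b$, so $h_\ell\gtrsim2^{-b\ell}$. By scaling, the numerator is at least $c_\gamma h_\ell^\gamma$. Suppose the quotient tends to zero. Then $h_\ell^\gamma=o(\|e_\ell\|)$, and in particular $h_\ell\to0$.

Let $B_\varrho$ be the disk of radius $\varrho$ about the origin. We first show that, for any fixed $C_1$,
$$\|e_\ell\|_{B_{C_1h_\ell}}=o(\|e_\ell\|).\tag{6.1}$$
Elements not containing the origin have diameter at most a constant times their distance from it. Fix $k$, and take $k$ disjoint annuli $\mathcal A=B_{C\varrho}\setminus B_{\varrho/C}$, with $C$ large, between the radii $C_1h_\ell$ and $C_kh_\ell$. One of them satisfies $\|e_\ell\|_{\mathcal A}^2\le\|e_\ell\|^2/k$.

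Let $u_\ell$ be the discrete solution and $\bar u$ its mean on $\mathcal A$. Let $\zeta$ be a cutoff that vanishes on $B_\varrho$ and equals one outside $B_{2\varrho}$. The function $I(\zeta u_\ell+(1-\zeta)\bar u)$ is constant on $B_{\varrho/C}$ and equals $u_\ell$ outside $B_{C\varrho}$. By Poincaré's inequality, its energy on $\mathcal A$ is at most $C_\gamma\|p_\ell\|^2_{\mathcal A}$. Galerkin optimality therefore gives
$$\|e_\ell\|^2_{B_{C\varrho}}\le C_\gamma\big(\|p\|^2_{B_{C\varrho}}+\|e_\ell\|^2_{\mathcal A}\big)\le C_{\gamma,k}h_\ell^{2\gamma}+C_\gamma\|e_\ell\|^2/k.$$
Letting $\ell\to\infty$ and then $k\to\infty$ proves (6.1).

The coefficient is quasi-monotone around every vertex except the origin. The weighted interpolation estimates of [BV, Pe] thus have constants independent of $\gamma$ on all elements not containing the origin. The residual argument gives
$$\|e_\ell\|^2\le C_2|\eta_\ell|_2\|e_\ell\|+C_\gamma|\eta_\ell|_2\|e_\ell\|_{B_{C_1h_\ell}},$$
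with $C_2$ independent of $\gamma$. By (6.1), $\|e_\ell\|\le2C_2|\eta_\ell|_2$ for large $\ell$.

For $q=2$, (3.3) follows from Pythagoras' identity, and (3.4) holds for the weighted indicators with constants independent of $\gamma$. The proof of Lemma 3.1 now gives $\|e_\ell\|=O(\kappa^\ell)$, with $\kappa<1$ independent of $\gamma$ and $m$. If $2^{-b\gamma}>\kappa$, this contradicts $\|e_\ell\|\ge c_\gamma h_\ell^\gamma\gtrsim2^{-b\gamma\ell}$. ∎

## 7 Concluding remarks

We have shown that the standard adaptive algorithm, with a small Dörfler parameter, admits a superconvergent recovery and an asymptotically exact estimator for elements of any order in any dimension. The proof replaces mesh symmetry by equidistribution of the error, which the algorithm itself enforces.

The results have limits. For Dörfler marking, $\theta_0$ and the gain $\delta$ are not explicit, and we have no reason to think that our $\delta$ is sharp. The recovery is nonlinear and its patches contain a growing number of elements, so we make no claim about the fixed vertex patches of [BL] on adaptive grids. Marking is driven by the residual indicators. Lower order terms, other boundary conditions and general data for $RT_0$ have not been treated.

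## References

- [Al] B. Alpert, SIAM J. Math. Anal. 24 (1993).
- [BL] R. E. Bank and Y. Li, *Superconvergent recovery of Raviart–Thomas mixed finite elements on triangular grids*, arXiv:1802.04963.
- [Br] J. Brandts, Appl. Numer. Math. 34 (2000).
- [BV] C. Bernardi and R. Verfürth, Numer. Math. 85 (2000).
- [BX] R. E. Bank and J. Xu, *Asymptotically exact a posteriori error estimators*, Parts I and II, SIAM J. Numer. Anal. 41 (2003).
- [BY] F. Bornemann and H. Yserentant, Numer. Math. 64 (1993).
- [CDD] A. Cohen, W. Dahmen and R. DeVore, Math. Comp. 70 (2001).
- [CFPP] C. Carstensen, M. Feischl, M. Page and D. Praetorius, *Axioms of adaptivity*, Comput. Math. Appl. 67 (2014).
- [CKNS] J. M. Cascón, C. Kreuzer, R. H. Nochetto and K. G. Siebert, SIAM J. Numer. Anal. 46 (2008).
- [CL] L. Chen and H. Li, J. Comput. Math. 28 (2010).
- [CM] M. Costabel and A. McIntosh, Math. Z. 265 (2010).
- [CP] C. Carstensen and D. Praetorius, SIAM J. Sci. Comput. 27 (2006).
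- [DD] S. Dahlke and R. DeVore, Comm. Partial Differential Equations 22 (1997).
- [Do] D. Donoho, *De-noising by soft-thresholding*, IEEE Trans. Inform. Theory 41 (1995).
- [DS] L. Diening and J. Storn, *Optimal AFEM convergence for any bulk parameter smaller than one*, arXiv:2610.39719.
- [EGSV] A. Ern, T. Gudi, I. Smears and M. Vohralík, IMA J. Numer. Anal. 42 (2022).
- [FJ] M. Frazier and B. Jawerth, J. Funct. Anal. 93 (1990).
- [GM] F. Gaspoz and P. Morin, IMA J. Numer. Anal. 29 (2009).
- [Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
- [HSWW] W. Hoffmann, A. H. Schatz, L. B. Wahlbin and G. Wittum, Math. Comp. 70 (2001).
- [HX] J. Huang and Y. Xu, Sci. China Math. 55 (2012).
- [JK] D. Jerison and C. Kenig, J. Funct. Anal. 130 (1995).
- [Ke] R. B. Kellogg, Applicable Anal. 4 (1975).
- [Li] Y. Li, *Rate optimality of AFEM with maximum marking*, arXiv:2611.03387.
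- [LSZ] Y. Li, H. Shui and L. Zikatanov, *Improving accuracy of finite element solutions by smoothing*, arXiv:2605.04786.
- [Me] N. Meyers, Ann. Scuola Norm. Sup. Pisa 17 (1963).
- [Os] P. Oswald, *Multilevel Finite Element Approximation*, Teubner, 1994.
- [Pe] M. Petzoldt, Adv. Comput. Math. 16 (2002).
- [St1] R. Stevenson, Found. Comput. Math. 7 (2007).
- [St2] R. Stevenson, Math. Comp. 77 (2008).
- [SZ] L. R. Scott and S. Zhang, Math. Comp. 54 (1990).
- [Ve] A. Veeser, Found. Comput. Math. 16 (2016).
- [Wa] J. Wang, J. Math. Study 33 (2000).
- [WZ] H. Wu and Z. Zhang, *Can we have superconvergent gradient recovery under adaptive meshes?*, SIAM J. Numer. Anal. 45 (2007).
- [ZN] Z. Zhang and A. Naga, SIAM J. Sci. Comput. 26 (2005).
- [ZZ] O. C. Zienkiewicz and J. Z. Zhu, Internat. J. Numer. Methods Engrg. 33 (1992).
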